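\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\n}{\mathfrak n}
\newcommand{\ut}{\tilde U}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\proofof}[1]{\noindent{\bf Proof of Theorem~\ref{#1}.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}:\ }
\newcommand{\qed}{\unskip\hfill$\square$\par\medskip}

\title{\sc The Penrose Kite and the Least Dimension of a Global Quotient}
\author{Claude}
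\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how large a Lie group must be in order to present a symplectic toric
quasifold as a quotient of a manifold. The least dimension is two for the
Penrose kite. We compute it for all toric quasifolds of dimension at most six,
decide in every dimension when it is zero, and give a general upper bound that
is optimal from dimension sixteen on.
\end{abstract}

\section*{Introduction}

Prato's generalization of the Delzant construction \cite{p} starts from a simple
$n$--dimensional polytope $\D$, a quasilattice $Q$, and inward normals
$X_1,\ldots,X_d\in Q$. It produces a $2n$--dimensional symplectic quasifold $M$,
which is the quotient of a compact manifold by a group of dimension $d-n$.
Battaglia and Prato proved that the quasifold of the Penrose kite is not the
quotient of a manifold by a discrete group \cite[Theorem~6.1]{kite}. Thus, for
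the kite, the dimension of the group cannot be lowered to zero. In this article
we study how far it can be lowered, for the kite and for every other simple
polytope.

Let $Q_0$ be the group generated by all the normals, and let $L_v$ be the lattice
generated by the normals at a vertex $v$. Then
$$Q_0/L_v\simeq\Z^k\oplus F_v,\qquad k=\rk Q_0-n,$$
with $F_v$ finite. We first show that $M$ is the orbit space of a discrete group
exactly when all these groups vanish; no assumption on the action is needed
(Theorem~\ref{discrete}). Next we allow arbitrary Lie groups, and only ask, as
one does in the discrete case, that the action be free on a dense set. Then the
group has dimension at least $k$ (Theorem~\ref{lower}), and this is optimal when
the $F_v$ vanish. The least dimension is therefore $2$ for the kite, $d-n$ when
the normals are independent over $\Z$, and $\varphi(d)-2$ for the regular
$d$--gon, where $\varphi$ is Euler's function. The freeness assumption cannot be
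removed, since every toric quasifold is the orbit space of a locally free action
of $PSL_2(\R)$ (Proposition~\ref{psl}).

To account for the groups $F_v$ we consider \emph{presentations} of $M$, that is,
descriptions of $M$ as a quotient stack. We write $\rho(M)$ for the least
dimension of a Lie group that presents $M$. Let $m$ be the least integer such
that each $F_v$ has $m$ generators. We define one more integer $t$, by finitely
many linear independence conditions modulo primes, and we prove that
$$k+m\;\le\;\rho(M)\;\le\;k+\min\{t,n^2\},$$
that $\rho(M)=k+m$ for $n\le2$, and that $\rho(M)=k+t$ for $n\le3$
(Theorem~\ref{main}). Among solvable groups the minimum is $k+t$ in every
dimension. Among all groups the formula $\rho(M)=k+t$ fails for every $n\ge4$,
and for all $n\ge8$ and $k\ge0$ there is a toric quasifold with
$\rho(M)=k+n^2$ (Theorem~\ref{optimal}). For $k=0$ this gives a toric orbifold
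that admits no presentation by a group of smaller dimension than $U(n)$, the
group of its frame bundle. We do not have a general formula for $\rho(M)$ when
$t\ge4$, and we do not know the largest value of $\rho(M)-k$ for $4\le n\le7$.

In the rational case the criterion of Theorem~\ref{discrete} is known for stacks:
see Harada and Krepski \cite{hk}, who also discuss their joint work with Goldin
and Johannsen, and compare Poddar and Sarkar \cite{ps}. The actions considered
there are proper. Our upper bounds combine two known devices. One is Satake's
frame bundle (see \cite{alr}). The other is the description of a transverse
structure as an orbifold modulo a vector group, due to Haefliger and Salem
\cite{hs}. The main content of this article lies in the lower bounds. The integer
$t$ is a relative of the Buchstaber invariant \cite{bp}, and the four color
theorem enters as it does in Davis and Januszkiewicz \cite{dj}. Colorings were
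related to splittings of vector bundles by Notbohm \cite{no}. The integer $k$
differs from the nonrationality degree of \cite{degree}, which never exceeds $n$.
Finally, Theorem~\ref{optimal} rests on the construction of polytopes in which
every coloring of the \emph{edges} has a monochromatic facet. The corresponding
result for colorings of the vertices is due to Dobbins and Lee \cite{dl}. We
combine their idea of lifting a planar Hales--Jewett configuration with the
partite method of Ne\v set\v ril and R\"odl \cite{nr}.

Section~1 recalls toric quasifolds and introduces $k$, $m$ and $t$. Section~2
describes the local structure of an action with orbit space $M$. Section~3 treats
discrete groups. Section~4 proves the lower bound $k$ and applies it to the kite.
Section~5 is about $\rho(M)$, and Section~6 shows that the bound $k+n^2$ is
optimal. The polytopes needed there are constructed in the Appendix.

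\section{Toric Quasifolds}

Manifolds and Lie groups are assumed to be Hausdorff, second countable and of pure
dimension. In particular, discrete groups are countable. Actions are smooth, and
$G_0$ denotes the identity component of $G$.

We recall the construction of \cite{p}. Let $Q\subset\R^n$ be a quasilattice,
that is, a finitely generated subgroup that spans $\R^n$. Let
$$\D=\{\,\xi\in(\R^n)^*\mid\langle\xi,X_j\rangle\ge\lambda_j,\ j=1,\ldots,d\,\},
\qquad X_j\in Q,$$
be a simple $n$--dimensional polytope with $d$ facets. Define
$\pi\colon\R^d\to\R^n$ by $\pi(e_j)=X_j$, and put $\n=\ker\pi$,
$$N=\pi^{-1}(Q)/\Z^d\subset T^d,$$
$$Z=\{\,z\in\C^d\mid |z_j|^2=\langle\xi,X_j\rangle-\lambda_j
\mbox{ for some }\xi\in\D\mbox{ and all }j\,\}.$$
The \emph{toric quasifold} of these data is $M=Z/N$, and $q\colon Z\to M$ is the
projection. The set $Z$ is the moment--angle manifold of $\D$; it is compact and
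$2$--connected \cite[Chapters~4 and~6]{bp}.

We give $N$ the Lie group structure with Lie algebra $\n$. Put
$$Q_0=\Z X_1+\cdots+\Z X_d,\qquad k=\rk Q_0-n.$$
Then $N_0=\pi^{-1}(Q_0)/\Z^d$. Since $\n\cap\Z^d$ has rank $d-n-k$, we have
$N_0\simeq S\times\R^k$, where $S\subset T^d$ is a torus of dimension $d-n-k$.

We identify a vertex $v$ of $\D$ with the set of indices of the $n$ facets
through it. Let $Z_v\subset Z$ be the set where $z_j\ne0$ for all $j\notin v$,
and let $\ut_v\subset\C^v$ be its projection, an open neighborhood of $0$.
Choosing the remaining coordinates real and positive defines a
$T^v$--equivariant slice $\iota_v\colon\ut_v\to Z_v$. The chart of $M$ at $v$ is
$q_v=q\circ\iota_v$. Its fibers are the orbits of the countable group
$\G_v=N\cap T^v$. Since $\R^d=\n\oplus\R^v$, the map
$(\theta,w)\mapsto\exp(\theta)\iota_v(w)$ is a surjective local diffeomorphism
$\n\times\ut_v\to Z_v$. Hence, locally on $Z_v$, the map $q$ is the composition
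of a submersion to $\ut_v$ with $q_v$.

Let $L_v=\sum_{j\in v}\Z X_j$. The map $\pi$ identifies $T^v$ with $\R^n/L_v$,
and so
$$\G_v\cap N_0\simeq Q_0/L_v\simeq\Z^k\oplus F_v,\qquad F_v=S\cap T^v.$$
The groups $F_v$ are finite, and every stabilizer of $S$ in $Z$ lies in one of
them.

\begin{defn}[The integers $m$ and $t$]{\rm
Let $m$ be the least integer such that each $F_v$ can be generated by $m$
elements. For a prime $p$, let $t_p$ be the least $r$ for which there are
$a_1,\ldots,a_d\in\F_p^r$ such that, at each vertex $v$, the vectors $(X_j,a_j)$,
$j\in v$, are linearly independent in $(Q_0/pQ_0)\oplus\F_p^r$. We put
$t=\max_pt_p$.}
\end{defn}

\begin{lemma}\label{t}{\rm
The integer $t$ is the least $r$ for which some homomorphism $S\to T^r$ is
injective on every $F_v$. In particular $m\le t\le d-n-k$, and $t=0$ if $m=0$.}
\end{lemma}
\proof Every homomorphism $S\to T^r$ extends to $T^d$, so it has the form
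$\chi(\theta)=\sum\theta_ja_j$ with $a_j\in\Z^r$. The elements of $F_v$ killed by
$p$ are the classes of $c/p$, with $c\in\Z^v$ and $\sum c_jX_j\in pQ_0$. Such an
element lies in $\ker\chi$ exactly when $\sum c_ja_j\in p\Z^r$. Thus $\chi$ is
injective on $F_v$ if and only if the $(X_j,a_j)$, $j\in v$, are independent
modulo every prime. This is automatic for primes that do not divide $|F_v|$. For
the finitely many remaining primes, solutions can be combined by the Chinese
remainder theorem. \qed

\section{Orbit Spaces}

\begin{defn}[Orbit space diffeomorphic to $M$]\label{diffeo}{\rm
Let a Lie group $G$ act on a manifold $P$. We say that $P/G$ is
\emph{diffeomorphic} to $M$ if there is a surjection $\kappa\colon P\to M$ whose
fibers are the orbits and such that, locally, $\kappa$ factors through $q$ by a
smooth map to $Z$ and $q$ factors through $\kappa$ by a smooth map to $P$.
A \emph{lift} of a map $\psi$ to $M$ is a smooth map $\sigma$ to $P$ with
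$\kappa\circ\sigma=\psi$.}
\end{defn}

This is the diffeological notion \cite{izp,km}. The quasifold diffeomorphisms of
\cite[Appendix]{kite} are diffeomorphisms in this sense, because they lift
locally to the charts. Notice that $q_v$ has local lifts, and that near each
point of $\kappa^{-1}(q(Z_v))$ we can write $\kappa=q_v\circ f$ with $f$ smooth.

The next lemma is a version of the lifting lemmas in \cite{p,izp,km}.

\begin{lemma}[Rigidity]\label{rigid}{\rm
Let $Y$ be a connected manifold and let $f,f'\colon Y\to\ut_v$ be smooth maps
with $q_v\circ f=q_v\circ f'$. If $f$ is a submersion, then $f'=\gamma f$ for some
$\gamma\in\G_v$.}
\end{lemma}
\proof The set where no coordinate of $f$ vanishes is the complement of finitely
many closed submanifolds of codimension two, so it is connected and dense. On
this set the coordinatewise ratio $f'/f$ is continuous and takes values in the
countable group $\G_v$. Hence it is constant. \qed

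\begin{lemma}[Local structure]\label{local}{\rm
Suppose that $P/G$ is diffeomorphic to $M$. If $\kappa=q_v\circ f$ on an open set,
then $f$ is a submersion and $\ker df$ is the tangent space to the orbits. Every
local lift of $q_v$ is an immersion whose tangent spaces are complementary to
those of the orbits.}
\end{lemma}
\proof Let $x$ be in the domain of $f$ and let $\sigma$ be a lift of $q_v$ near
$f(x)$. Composing $\sigma$ with an element of $G$, we may assume that
$\sigma(f(x))=x$. By Lemma~\ref{rigid}, $f\circ\sigma$ is locally an element of
$\G_v$, so $f$ is a submersion at $x$. It takes countably many values on the
orbit $Gx$, hence $T_x(Gx)\subset\ker df$. On the other hand, the fiber of $f$
through $x$ is contained in $Gx$, which is a second countable immersed
submanifold. So the two spaces have the same dimension. Finally, if $\sigma$ is
any local lift of $q_v$, then $f\circ\sigma$ is again locally an element of
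$\G_v$ wherever it is defined. This proves the last claim. \qed

\section{Quotients by Discrete Groups}

A \emph{global quotient} in the sense of \cite{kite} is the quotient of a
connected manifold by a discrete group that acts freely outside a closed set of
codimension at least two.

\begin{thm}\label{discrete}{\rm
The following conditions on a toric quasifold $M$ are equivalent:
\begin{enumerate}
\item[(a)] $M$ is a global quotient;
\item[(b)] $M$ is diffeomorphic to the orbit space of some action of a discrete
group on a manifold;
\item[(c)] $L_v=Q_0$ for every vertex $v$.
\end{enumerate}}
\end{thm}
\proof If (c) holds, then $N_0=S$ acts freely, $Z/N_0$ is a Delzant manifold, and
$M$ is its quotient by the subgroup $Q/Q_0$ of the torus $\R^n/Q_0$ (compare
\cite[Proposition~1.2]{cuts}). The points with nontrivial stabilizer form the
preimage of a union of closed proper faces of $\D$. So (a) holds. Clearly (a)
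implies (b).

Assume (b). The maps $f$ and the local lifts of $q_v$ in Lemma~\ref{local} are
then local diffeomorphisms. Let $s,s'$ be lifts of $q$ over a connected open set
$O\subset Z$.

We claim that $s=s'$ if they agree on a nonempty open set. Let $z\in O$ be in the
closure of the interior of $\{s=s'\}$. Then $s(z)=s'(z)$, and near this point we
write $\kappa=q_v\circ f$ with $f$ injective. Near $z$ we write $q=q_v\circ f_0$
with $f_0$ a submersion. By Lemma~\ref{rigid}, $f\circ s=\gamma f_0$ and
$f\circ s'=\gamma'f_0$ on a connected neighborhood of $z$. These maps agree on a
nonempty open set, so $\gamma=\gamma'$, and $s=s'$ near $z$. The claim follows
since $O$ is connected.

For arbitrary $s,s'$, the Baire theorem gives $g\in G$ such that $s'=gs$ on a
nonempty open set, and therefore on $O$. It follows that the germs of lifts of
$q$ form a covering space of $Z$. Since $Z$ is simply connected, there is a
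global lift $s\colon Z\to P$. It maps each orbit of $N_0$ to a countable set, so
it is $N_0$--invariant. Thus $s\circ\iota_v$ is invariant under $\G_v\cap N_0$.
But $s\circ\iota_v$ is a lift of $q_v$, hence injective on a ball centered at
$0$. Therefore $Q_0/L_v\simeq\G_v\cap N_0$ is trivial. \qed

\section{The Kite Needs Two Dimensions}

We will use the Cartan--Iwasawa--Malcev theorem: a connected Lie group $G_0$ has
a maximal compact subgroup $K$, which is connected, and $G_0/K$ is diffeomorphic
to a Euclidean space.

\begin{thm}\label{lower}{\rm
Let a Lie group $G$ act on a manifold $P$, freely on a dense subset, and suppose
that $P/G$ is diffeomorphic to $M$. If $K$ is a maximal compact subgroup of
$G_0$, then
$$\dim G\ge k+\dim K.$$}
\end{thm}
\proof Let $\Omega=\operatorname{int}(\D)\times\R^n$ and define
$\psi\colon\Omega\to M$ by
$$\psi(\xi,\pi(\theta))=q(z),\qquad
z_j=\sqrt{\langle\xi,X_j\rangle-\lambda_j}\;e^{2\pi i\theta_j}.$$
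The fibers of $\psi$ are the orbits of $Q$, which acts by translations on the
second factor. Taking $\theta\in\R^v$ we can write $\psi=q_v\circ\psi_v$. Here
$\psi_v$ is a covering, with deck group $L_v$, of the set of points of $\ut_v$
with no zero coordinate.

\step1 \emph{The map $\psi$ has a global lift.} By Lemma~\ref{local} all orbits
have the same dimension, so the action is locally free. By the same lemma, for
each local lift $\sigma$ of $\psi$ the map $\Phi_\sigma(g,\omega)=g\sigma(\omega)$
is a local diffeomorphism. Let $\sigma'$ be another lift, with
$\sigma'(\omega_0)=g_0\sigma(\omega_0)$. Inverting $\Phi_\sigma$ near
$(g_0,\omega_0)$ we get $\sigma'(\omega)=g(\omega)\sigma(\omega')$, where $g$ and
$\omega'$ are smooth functions of $\omega$ with values $g_0$ and $\omega_0$ at
$\omega_0$. The difference $\omega'-\omega$ lies in $Q$, so it vanishes near
$\omega_0$. Thus $\sigma'=g\sigma$ near $\omega_0$.

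Apply this with $\sigma'=\sigma$ and with $g_0$ in the stabilizer of
$\sigma(\omega_0)$. Since $\Phi_\sigma$ is open, the stabilizer of
$\sigma(\omega)$ is trivial for a dense set of $\omega$. Hence $g_0=1$. So $G$
acts freely on $\kappa^{-1}(\psi(\Omega))$, and any two local lifts differ by a
unique smooth $G$--valued function. The local lifts are therefore the local
sections of a principal $G$--bundle over $\Omega$. As $\Omega$ is contractible,
there is a global lift $\sigma$.

\step2 \emph{A proper action of $Q$.} For $\gamma\in Q$ write
$\sigma(\omega+\gamma)=c_\gamma(\omega)\sigma(\omega)$, with
$c_\gamma\colon\Omega\to G$ smooth. The formula
$$\gamma\cdot(g,\omega)=(g\,c_\gamma(\omega)^{-1},\,\omega+\gamma)$$
defines a free action of the discrete group $Q$ on $G\times\Omega$. Its orbits
are the fibers of $\Phi_\sigma$, which is a local diffeomorphism to a Hausdorff
manifold. So the action is proper.

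\step3 \emph{The group $Q_0$ preserves $G_0\times\Omega$.} The elements $\gamma$
for which $c_\gamma$ takes values in $G_0$ form a subgroup of $Q$, so it is
enough to consider $\gamma\in L_v$. Let $\sigma_v$ be a lift of $q_v$ on a small
ball $B$ centered at $0$. The set $\psi_v^{-1}(B)$ is connected and
$L_v$--invariant. On it we have $\sigma=h\cdot(\sigma_v\circ\psi_v)$ for a smooth
$G$--valued function $h$. Since $\psi_v$ is $L_v$--invariant, on this set
$$c_\gamma(\omega)=h(\omega+\gamma)h(\omega)^{-1}\in G_0.$$
As $\Omega$ is connected, $c_\gamma$ takes all its values in $G_0$.

\step4 Fix $\xi$. The group $Q_0\simeq\Z^{n+k}$ acts properly on
$G_0\times\{\xi\}\times\R^n$ and commutes with left multiplication by $K$. So it
acts properly on the contractible manifold $(K\backslash G_0)\times\R^n$. Being
torsion free, it acts freely. The quotient is a manifold of dimension
$\dim G-\dim K+n$ with the homotopy type of $T^{n+k}$. Its dimension is thus at
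least $n+k$. \qed

\begin{cor}\label{free}{\rm
Suppose that all the $F_v$ are trivial. Then $k$ is the least dimension of a Lie
group that acts on a manifold, freely on a dense subset, with orbit space
diffeomorphic to $M$.}
\end{cor}
\proof The torus $S$ acts freely on $Z$, and we can take $P=Z/S$ and $G=N/S$.
\qed

\begin{example}[The kite and the regular polygons]{\rm
If the normals are independent over $\Z$, then $F_v=0$ and $k=d-n$. So the
dimension of the group in the Delzant construction cannot be lowered at all. This
applies to the Penrose kite, whose normals are
$-\zeta,\zeta^2,-\zeta^3,\zeta^4$ with $\zeta=e^{2\pi i/5}$
\cite[Section~4]{kite}. Its least dimension is $2$.

For the regular $d$--gon with normals $\zeta^j$, where now $\zeta=e^{2\pi i/d}$,
we have $Q_0=\Z[\zeta]$. Each $L_v=\zeta^j(\Z+\Z\zeta)$ is a direct summand of
$Q_0$, and the least dimension is $\varphi(d)-2$.}
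\end{example}

Lin and Miyamoto showed that every quasifold is the leaf space of a foliation
\cite[Section~7]{lm}. A gluing construction with hyperbolic leaves shows that
Theorem~\ref{lower} fails without the freeness assumption.

\begin{prop}\label{psl}{\rm
Every toric quasifold is diffeomorphic to the orbit space of a locally free
action of $PSL_2(\R)$ on a manifold.}
\end{prop}
\proof Let $W$ be the disjoint union of the $\ut_v$. Composing local changes of
charts with elements of the groups $\G_v$, we obtain diffeomorphisms
$h_l\colon A_l\to B_l$, $l=1,2,\ldots$, between open subsets of $W$, such that
two points have the same image in $M$ exactly when some $h_l$ takes one to the
other. Choose smooth functions $r_l\colon A_l\to(0,1/4]$ that tend to zero at
infinity in $A_l$.

Let $\mathbb H$ be the upper half--plane. For each $l$ and each $w\in A_l$,
remove from $W\times\mathbb H$ the half--disk $|\zeta-2l|<r_l(w)$ over $w$ and
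the half--disk $|\zeta-2l-1|<r_l(w)$ over $h_l(w)$. Glue the two boundary
geodesics by
$$(w,\zeta)\longmapsto\Bigl(h_l(w),\;2l+1-\frac{r_l(w)^2}{\zeta-2l}\Bigr).$$
In the variable $\zeta$ this is an orientation preserving isometry that takes the
exterior of the first half--disk to the interior of the second. The glued
hypersurfaces are disjoint, locally finite, and closed, by the choice of $r_l$.
We obtain a Hausdorff manifold, foliated by oriented hyperbolic surfaces, with a
smooth leafwise metric. The leaves are complete, because the distance between two
different boundary geodesics is bounded below. They correspond bijectively to the
points of $M$.

Let $P$ be the bundle of oriented orthonormal frames of the leaves. The usual
action of $PSL_2(\R)$ on the frames of a complete hyperbolic surface is locally
free and transitive on each leaf's frames. It is smooth on $P$, since its
generating vector fields are. The map $P\to M$ factors locally through $W$, and
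the standard frame at $(w,i)$ gives a lift of each $q_v$. So $P/PSL_2(\R)$ is
diffeomorphic to $M$. \qed

\section{The Least Dimension of a Presentation}

\begin{defn}[Presentation]{\rm
A \emph{presentation} of $M$ by a Lie group $G$ is a principal $G$--bundle
$E\to Z$, together with a free and proper action of $N$ on $E$ that covers the
action on $Z$ and commutes with $G$. We write $\rho(M)$ for the least dimension
of a group that presents $M$.}
\end{defn}

This is the usual meaning of a global quotient by a Lie group: $P=E/N$ is a
manifold, and $E$ is a Morita equivalence between the action of $G$ on $P$ and
that of $N$ on $Z$. Equivalently, the stacks $[P/G]$ and $[Z/N]$ are isomorphic.
In particular $P/G$ is diffeomorphic to $M$, and the stabilizers of $G$ are the
isotropy groups of $M$. So the action is free on a dense set, and
Theorem~\ref{lower} applies.

\begin{thm}\label{main}{\rm
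Let $M$ be a toric quasifold of dimension $2n$.
\begin{enumerate}
\item[(a)] We have $k+m\le\rho(M)\le k+\min\{t,n^2\}$.
\item[(b)] The least dimension of a group with solvable identity component that
presents $M$ is $k+t$. It is attained by an abelian group.
\item[(c)] We have $\rho(M)\ge k+\min\{t,3\}$. If $n\le3$, then $\rho(M)=k+t$.
\item[(d)] If $n\le2$, then $\rho(M)=k+m$. This is the least integer $r$ such
that each $Q_0/L_v$ has $r$ generators.
\end{enumerate}}
\end{thm}

The proof uses three lemmas. The first two relate presentations to bundles with
compact structure group.

\begin{lemma}\label{up}{\rm
Let $K$ be a compact Lie group and let $E_K\to Z$ be an $N$--equivariant
principal $K$--bundle on which $S$ acts freely. Then $K\times N/S$ presents $M$.}
\end{lemma}
\proof Let $N$ act diagonally on $E_K\times N/S$. The action is free because $S$
acts freely on $E_K$. It is proper because $N\to N/S$ is a proper map. \qed

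\begin{lemma}\label{down}{\rm
Suppose that $G$ presents $M$, and let $K$ be a maximal compact subgroup of
$G_0$. Then $\dim G\ge k+\dim K$, and there is an $S$--equivariant principal
$K$--bundle $E_K\to Z$ on which $S$ acts freely.}
\end{lemma}
\proof The inequality is Theorem~\ref{lower}. Since $Z$ is simply connected, a
connected component $E_0$ of $E$ is a principal $G_0$--bundle over $Z$. It is
preserved by the connected group $S$, and $S\times G_0$ acts properly on it. By a
theorem of Abels \cite{ab}, a manifold with a proper action of a connected Lie
group $H$ has a smooth equivariant map to the quotient of $H$ by a maximal
compact subgroup. So there is an $S$--invariant and $G_0$--equivariant map
$E_0\to G_0/K$. Let $E_K$ be the preimage of the base point. \qed

\begin{lemma}\label{small}{\rm
If $n\le3$, then $t\le n$. If $n\le2$, then $t=m$.}
\end{lemma}
\proof For $n\le3$ the facets of $\D$ can be colored with $n+1$ colors so that
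facets that meet have different colors. For $n=3$ this is the four color theorem
\cite{ah}. Use $e_1,\ldots,e_n$ and $e_1+\cdots+e_n$ as the colors $a_j$. Any $n$
of them are independent over every field, so $t\le n$.

By Lemma~\ref{t}, the only case left is $n=2$, $m=1$. Fix $p$, number the sides
cyclically, and let $\bar X_j$ be the class of $X_j$ in $Q_0/pQ_0$. No two
consecutive $\bar X_j$ vanish, since otherwise some $F_v$ would contain
$(\Z/p)^2$. Put $a_j=1$ when $\bar X_j=0$. Divide the other sides into maximal
runs of consecutive sides with proportional classes, say $\bar X_j=c_jY$ with
$c_j\ne0$. No run is the whole cycle, because the $\bar X_j$ span a space of
dimension $k+2\ge2$. Along each run let $a_j$ be alternately $0$ and $c_j$. Then
any two consecutive vectors $(\bar X_j,a_j)$ are independent. So $t_p\le1$. \qed

\proofof{main}
\step1 \emph{Upper bounds.} By Lemma~\ref{t} there is a homomorphism
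$\chi\colon T^d\to T^t$ that is injective on each $F_v$. Let $N$ act on the
second factor of $Z\times T^t$ through $\chi$. Then $S$ acts freely. By
Lemma~\ref{up}, the abelian group $T^t\times N/S$, of dimension $k+t$,
presents~$M$.

For $z\in Z$ let $\nu_z\subset\C^d$ be the orthogonal complement of
$\{(\theta_jz_j)_j\mid\theta\in\n\otimes\C\}$. The set $I=\{j\mid z_j=0\}$ is
contained in a vertex, so $\n\cap\R^I=0$ and $\dim_\C\nu_z=n$. Thus $\nu$ is a
$T^d$--equivariant Hermitian bundle of rank $n$. The stabilizer $T^I$ of $z$ acts
faithfully on $\C^I\subset\nu_z$. Hence $T^d$ acts freely on the bundle of
unitary frames of $\nu$. By Lemma~\ref{up}, the group $U(n)\times N/S$, of
dimension $k+n^2$, presents $M$.

\step2 \emph{The bound $k+m$.} Let $G$ present $M$, and take $K$ and $E_K$ as in
Lemma~\ref{down}. The group $F_v$ acts freely on the fiber of $E_K$ over
$\iota_v(0)$, so it embeds in $K$. Hence $K$ contains a subgroup
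$A\simeq(\Z/p)^m$ for some prime $p$. By a theorem of Borel and Serre \cite{bs},
a finite abelian subgroup of $K$ normalizes a maximal torus $T$. The group
$A\cap T$ has rank at most $\dim T$. The image of $A$ in the Weyl group acts
faithfully on the real span of the roots, so its rank is at most the number of
roots, which is $\dim K-\dim T$. Thus $m\le\dim K$. This proves (a).

\step3 \emph{The case in which $K$ is a torus $T^r$.} Since $Z$ is
$2$--connected,
$$H^2_S(Z;\Z^r)=H^2(BS;\Z^r)=\Hom(S,T^r).$$
So the equivariant Chern class of $E_K$ is given by a homomorphism
$\chi\colon S\to T^r$. Restrict this class to the orbit of $\iota_v(0)$, whose
equivariant cohomology in degree two is $H^2(BF_v;\Z^r)=\Hom(F_v,T^r)$. We find
that $F_v$ acts on the fiber over $\iota_v(0)$ through $\chi$. Hence $\chi$ is
injective on each $F_v$, and $r\ge t$ by Lemma~\ref{t}.

\step4 If $G_0$ is solvable, then $K$ is a torus, and (b) follows. If $K$ is not
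a torus, then $\dim K\ge3$. This gives the inequality in (c). The remaining
claims follow from Lemma~\ref{small}. \qed

\begin{example}[A prism]{\rm
Part (d) fails for $n=3$. Take $Q=\Z^3$, all $\lambda_j=-1$, and the normals
$$(1,0,0),\quad(-1,2,0),\quad(-1,-2,0),\quad(0,1,2),\quad(0,0,-1).$$
The polytope is a triangular prism and $Q_0=Q$. At each vertex the determinant of
the normals is a power of $2$ up to sign, and their rank modulo $2$ is two. So
$k=0$, $m=1$, and $t_p=0$ for odd $p$. The first three normals are congruent
modulo $2$, and the condition defining $t_2$ says that $a_1,a_2,a_3$ are
distinct. Thus $\rho(M)=t=2$, although all isotropy groups are cyclic.}
\end{example}

\section{The Frame Bundle Is Optimal}

\begin{thm}\label{optimal}{\rm
Fix $k\ge0$, and consider the toric quasifolds of dimension $2n$ with
$\rk Q_0=n+k$.
\begin{enumerate}
\item[(a)] If $n\ge4$, then $t$ is unbounded among them. In particular the
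formula $\rho(M)=k+t$ fails.
\item[(b)] If $n\ge8$, then one of them has $\rho(M)=k+n^2$.
\end{enumerate}}
\end{thm}

We first show how to place large finite isotropy groups on a given polytope, and
then how such groups can sit in a compact Lie group.

\begin{lemma}\label{normals}{\rm
Let $p$ be a prime and let $\Pi$ be a simplicial $n$--dimensional polytope with
vertices numbered $1,\ldots,d$, where $d\ge n+k$. There is a toric quasifold such
that $\D$ is combinatorially dual to $\Pi$, the group $Q=Q_0$ has rank $n+k$, and
$X_j\in pQ_0$ for all $j>n+k$.}
\end{lemma}
\proof Put the origin in the interior of $\Pi$. Small displacements of the
vertices do not change the combinatorial type of a simplicial polytope. Move the
first $n+k$ vertices to points $u_j=X_j$ that span $\R^n$ and are independent over
$\Z$, and let $Q$ be the group that they generate. The rational span of $Q$ is
dense. So we can move each of the other vertices to a point $u_j$ that has a
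positive multiple $X_j$ in $pQ$. Take
$\D=\{\xi\mid\langle\xi,u_j\rangle\ge-1\mbox{ for all }j\}$. \qed

Up to isomorphism, there are finitely many compact connected Lie groups of a
given dimension. Also, the homomorphisms from a finite group to a compact Lie
group form finitely many conjugacy classes, each of which is open and closed. We
will use both of these standard facts.

\begin{lemma}\label{lie}{\rm
For each $n\ge3$ there is a prime $p$ with the following property. Let $K$ be a
compact connected Lie group, and let $g_1,\ldots,g_n\in K$ generate a subgroup
isomorphic to $(\Z/p)^n$. If the pairs $(g_i,g_j)$, $i<j$, are all conjugate to
one another under $K$, then $\dim K\ge n^2$.}
\end{lemma}
\proof Give each of the finitely many groups $K$ of dimension less than $n^2$ a
bi--invariant metric. Choose $\varepsilon>0$ below all their injectivity radii.
Choose $p$ so large that any $p$ points in any of these groups include two at
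distance less than $\varepsilon$. Suppose that one of these groups contains
elements $g_i$ as in the statement.

Since $n\ge3$, the $g_i$ are conjugate to one another. By the choice of $p$, some
power $g_1^a$, $0<a<p$, is at distance less than $\varepsilon$ from the identity.
Replace each $g_i$ by $g_i^a$. Then $g_i=\exp\eta_i$ for a unique $\eta_i$ in the
Lie algebra $\mathfrak k$ with $|\eta_i|<\varepsilon$. By uniqueness, the pairs
$(\eta_i,\eta_j)$, $i<j$, are all conjugate, and any element that commutes with
$g_i$ fixes $\eta_i$. So $g_j$ fixes $\eta_i$, hence $\exp(\R\eta_i)$ commutes
with $g_j$ and fixes $\eta_j$. Thus the $\eta_i$ commute, and they lie in the Lie
algebra of a maximal torus. This torus contains $(\Z/p)^n$, so $K$ has rank at
least $n$.

Write $\mathfrak k$ as the sum of its center and its simple ideals. The elements
$\eta_1$ and $\eta_2$ are distinct and conjugate, so their components differ in
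some simple ideal $\mathfrak s$. The components of $\eta_1,\ldots,\eta_n$ in
$\mathfrak s$ are then at the same positive distance from one another. Hence they
are affinely independent, and $\mathfrak s$ has rank $\ell\ge n-1$. By the
classification of simple Lie algebras, $\dim\mathfrak s\ge\ell(\ell+2)$. If
$\ell\ge n$, this exceeds $n^2$. If $\ell=n-1$, then $\dim\mathfrak s\ge n^2-1$
and $\mathfrak k\ne\mathfrak s$. In both cases $\dim K\ge n^2$, a contradiction.
\qed

\proofof{optimal}
For (a), apply Lemma~\ref{normals} with $p=2$ to a cyclic polytope with $d$
vertices. Since $n\ge4$, any two of its vertices span an edge. So any two facets
of $\D$ share a vertex, and the vectors $a_j$, $j>n+k$, in the definition of
$t_2$ must be distinct. Thus $2^t\ge d-n-k$, while $\rho(M)\le k+n^2$. We divide
the proof of (b) into three steps.

\step1 \emph{The quasifold.} Take $p$ as in Lemma~\ref{lie}. Choose $c$ such that
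each compact connected Lie group of dimension less than $n^2$ receives at most
$c$ conjugacy classes of homomorphisms from $(\Z/p)^2$. By Theorem~\ref{ramsey}
there is a simplicial $n$--dimensional polytope $\Pi$ in which every coloring of
the edges with $c+n+k$ colors has a monochromatic facet. It has more than $n+k$
vertices, as one sees by coloring each edge with its smaller endpoint. Let $M$ be
given by Lemma~\ref{normals}, and suppose that $\rho(M)<k+n^2$. By
Lemma~\ref{down} there is an $S$--equivariant principal $K$--bundle $E_K\to Z$ on
which $S$ acts freely, with $K$ compact and connected and $\dim K<n^2$.

\step2 \emph{The coloring.} For $j>n+k$ let $\delta_j\in T^d$ be the class of
$e_j/p$. It belongs to $N_0$ because $X_j\in pQ_0$, and to $S$ because it has
finite order. Let $I$ be the vertex set of a face of $\Pi$, with all indices
greater than $n+k$. The $\delta_j$, $j\in I$, generate a group
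$C_I\simeq(\Z/p)^I$ that fixes the set
$$Z_I=\{z\in Z\mid z_j=0\mbox{ for }j\in I\}.$$
This set is connected, being the image of the product of a face of $\D$ with
$T^d$. For each $e\in E_K$ over $Z_I$, the equation
$\delta\cdot e=e\cdot\alpha_e(\delta)$ defines an injective homomorphism
$\alpha_e\colon C_I\to K$. It depends continuously on $e$, so its conjugacy class
depends only on $I$. If $J\subset I$, then $Z_I\subset Z_J$, and the class for $I$
restricts to the class for $J$.

Color an edge $\{i,j\}$ of $\Pi$, with $i<j$, as follows. If $i\le n+k$, give it
the color $i$. Otherwise give it the conjugacy class of the pair
$(\alpha_e(\delta_i),\alpha_e(\delta_j))$. This uses at most $c+n+k$ colors.

\step3 Let $I$ be a monochromatic facet. Its edges do not all share a vertex, so
their color is not one of $1,\ldots,n+k$. Hence all indices in $I$ exceed $n+k$.
For any $e$ over $Z_I$, the $n$ elements $\alpha_e(\delta_j)$, $j\in I$, satisfy
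the hypotheses of Lemma~\ref{lie}. So $\dim K\ge n^2$, a contradiction. The
reverse inequality $\rho(M)\le k+n^2$ is in Theorem~\ref{main}. \qed

\begin{remark}{\rm
Apply Lemma~\ref{normals} to a polytope with a facet that avoids the first $n+k$
vertices. Then $m=n$. Together with Theorem~\ref{main} and Lemma~\ref{small},
this shows that the largest value of $\rho(M)-k$ is $n$ for $n\le3$. By
Theorem~\ref{optimal} it is $n^2$ for $n\ge8$. The restriction $n\ge8$ is used
only in the polytope construction below.}
\end{remark}

\appendix
\section{Appendix}

We construct the polytopes that were used in Section~6.

\begin{thm}[Ramsey polytopes]\label{ramsey}{\rm
For all $n\ge8$ and $c\ge1$ there is a simplicial $n$--dimensional polytope such
that, whenever its edges are colored with $c$ colors, some facet has all of its
edges of the same color.}
\end{thm}

We recall the Hales--Jewett theorem \cite{hj}. Let $B$ be a finite set. A
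\emph{line} in $B^H$ is given by a nonempty set $J\subset\{1,\ldots,H\}$ and by
letters $b_e\in B$ for $e\notin J$. It consists of the words that have these
letters outside $J$ and are constant on $J$. The theorem states that, if $H$ is
large enough, every coloring of $B^H$ with $c$ colors has a monochromatic line.

\begin{defn}[Picture]{\rm
A \emph{picture} is a finite set $V\subset\R^2$, together with a finite set
$\mathcal H$ of polynomials of degree at most two, such that the graph of each
$h\in\mathcal H$ contains exactly $n$ points of $V$. These points form the
\emph{clique} of $h$.}
\end{defn}

\begin{lemma}\label{parabolas}{\rm
There is a picture with more than $n$ points such that, whenever the pairs of its
points are colored with $c$ colors, some clique has all of its pairs of the same
color.}
\end{lemma}
\proof By Ramsey's theorem there is $R>n$ such that every coloring of the pairs
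in $\{1,\ldots,R\}$ has a monochromatic $n$--element subset. All our pictures
will have $\{1,\ldots,R\}$ as their set of abscissas, and we put
$V_x=\{y\mid(x,y)\in V\}$. A \emph{copy} of one picture in another is given by a
map
$$(x,y)\longmapsto(x,\tau y+\ell(x)),\qquad\tau\ne0,\quad\deg\ell\le2,$$
that takes points to points and graphs to graphs. It takes cliques onto cliques,
and a copy of a copy is a copy.

\step1 \emph{The first picture.} For each $n$--element set
$C\subset\{1,\ldots,R\}$ choose a different constant $y_C$. Take these constants
as polynomials, and let $V$ be the union of the sets $C\times\{y_C\}$.

\step2 \emph{Amalgamation.} Given a picture $(V,\mathcal H)$ and two abscissas
$i<j$, we build a new picture with the following property: for every coloring, it
contains a copy of $(V,\mathcal H)$ in which all the pairs with abscissas $i,j$
have the same color.

Let $B=V_i\times V_j$. For $b\in B$ choose a polynomial $\ell_b$ of degree at
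most two with $(\ell_b(i),\ell_b(j))=b$. Adding a generic multiple of
$(x-i)(x-j)$, we arrange that
\begin{equation}\label{generic}
\ell_b(x)\ne h(x)\quad\mbox{for all }h\in\mathcal H\mbox{ and }
x\in\{1,\ldots,R\}\setminus\{i,j\}.
\end{equation}
Take $H$ from the Hales--Jewett theorem. Choose real numbers
$\tau_1,\ldots,\tau_H$ that are linearly independent over the field generated by
the coordinates of $V$ and the coefficients of all the $h$ and $\ell_b$. To a line
$\mathcal L$, given by $J$ and the $b_e$, associate the map
$$\Phi_{\mathcal L}(x,y)=\Bigl(x,\;\sum_{e\in J}\tau_e\,y
+\sum_{e\notin J}\tau_e\,\ell_{b_e}(x)\Bigr).$$
The new points and graphs are the images of the old ones under all the maps
$\Phi_{\mathcal L}$.

We check that this is a picture. Suppose that a new point
$\Phi_{\mathcal L'}(x,y)$, with $(x,y)\in V$, lies on the image under
$\Phi_{\mathcal L}$ of the graph of $h$. Take $e$ in the set $J$ of $\mathcal L$
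and compare the coefficients of $\tau_e$. We find that either $h(x)=y$, or
$h(x)=\ell_b(x)$ for some $b\in B$. In the second case $x\in\{i,j\}$ by
(\ref{generic}), so $h(x)\in V_x$. In both cases $(x,h(x))\in V$, and the new
point is $\Phi_{\mathcal L}(x,h(x))$. So each new graph contains exactly $n$ new
points.

Now color the pairs of new points. Give the word $(b_1,\ldots,b_H)$ the color of
the pair of points $(x,\sum_e\tau_e\ell_{b_e}(x))$, $x=i,j$. The words of a line
$\mathcal L$ correspond to the images under $\Phi_{\mathcal L}$ of the old pairs
with abscissas $i,j$. So a monochromatic line gives the required copy.

\step3 Starting from the first picture, apply Step~2 once for each pair $i<j$.
Given a coloring of the last picture, go back through these steps. We obtain a
copy of the first picture in which the color of a pair of points with different
abscissas depends only on the abscissas. By the choice of $R$, one of its cliques
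is monochromatic. \qed

\proofof{ramsey}
Let $(V,\mathcal H)$ be given by Lemma~\ref{parabolas} and put $D=n-4$, so that
$D\ge4$. For $\varepsilon>0$ embed $V$ in $\R^n$ by
$$(x,y)\longmapsto(x,x^2,\ldots,x^D,\;u,\;xu,\;x^2u,\;u^2),
\qquad u=y+\varepsilon x^{D+1}.$$
We claim that, for small $\varepsilon$, each clique is the vertex set of a facet
of the convex hull of the image.

Fix $h\in\mathcal H$. Its clique has $n=D+4$ distinct abscissas. By Lagrange
interpolation there are polynomials $\alpha,\beta$, independent of $\varepsilon$,
with $\deg\alpha\le2$ and $\deg\beta\le D$, such that
$$x^{2D+2}+\alpha(x)x^{D+1}+\beta(x)=0$$
at these abscissas. Consider
$$F=(u-h(x))^2+\varepsilon\,\alpha(x)(u-h(x))+\varepsilon^2\beta(x).$$
Since $D\ge4$, this is an affine function of the $n$ coordinates above. On the
clique we have $u-h(x)=\varepsilon x^{D+1}$, so $F=0$. At every other point of $V$
we have $F=(y-h(x))^2+O(\varepsilon)$, which is positive for small $\varepsilon$.
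Moreover, on the clique the functions $1,x,\ldots,x^D,u,xu,x^2u$ span the same
space as $1,x,\ldots,x^{n-1}$. So the $n$ points of the clique are affinely
independent. As $V$ has other points, the convex hull has dimension $n$, and the
claim follows.

Finally, move the points slightly into general position. Each clique still spans
a hyperplane that has all the other points strictly on one side. The convex hull
is now simplicial, and all the cliques are among its facets. Any coloring of its
edges extends to a coloring of the pairs of $V$, and Lemma~\ref{parabolas} gives
a monochromatic facet. \qed

\end{document}
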